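\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}_{24}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\wt}{wt}

\title[Automorphisms of self-dual codes of length 72]
{The automorphism group of a self-dual $[72,36,\geq 14]$ code does not contain $D_8$, $Q_8$ or $C_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove, without a computer, that a binary self-dual code of length $72$ which is invariant under a dihedral, quaternion or cyclic group of order $8$ has minimum distance at most $12$. For the dihedral group this bound is attained. So far these groups had been excluded only for minimum distance $16$. Together with two published computations, our results show that a self-dual $[72,36,\geq 14]$ code has an intransitive automorphism group with abelian Sylow $2$-subgroups of order at most $8$. For a self-dual $[72,36,16]$ code we also extend the known bounds on the automorphism group to all linear maps of the code modulo the all-ones vector that preserve weights modulo $8$.
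\end{abstract}

\maketitle

\section{Introduction}

A binary linear code $\CC\leq\F_2^n$ is \emph{self-dual} if $\CC=\CC^\perp$. It is \emph{doubly-even} if all its weights are multiples of $4$, and a self-dual code without this property is \emph{singly-even}. A self-dual code of length $72$ has minimum distance $d(\CC)\leq 16$, and it is doubly-even in the extremal case $d(\CC)=16$ \cite{Rains}. The extended quadratic residue code $QR_{72}$ has minimum distance $12$. To our knowledge it is open whether the values $14$ and $16$ occur (see \cite{DGH} and \cite{Sloane}).

The automorphism group has been studied intensively for $d(\CC)=16$. Borello, Dalla Volta and Nebe \cite{BDN} treated the subgroups $\mathcal S_3$, $\mathcal A_4$ and $D_8$ by computer and concluded that $\Aut(\CC)$ has order at most $5$ or is elementary abelian of order $8$. The last group was then removed in \cite{Borello}, and the cyclic group of order $4$ in \cite{YY}. Recently Baek and Kim \cite{BK} proved that $|\Aut(\CC)|\leq 2$. They also report a preprint of Tomar, which we have not seen, announcing that $\Aut(\CC)$ is trivial. These theorems say nothing about minimum distance $14$, and they concern coordinate permutations only. In this paper we go beyond them in both respects.

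Our main concern is to weaken the hypothesis to $d(\CC)\geq 14$. The starting points of \cite{BDN} are then no longer available: involutions are not known to be fixed point free \cite{Bou2}, and $\CC$ is not known to be a free module for them \cite{Nebe}. We show that an involution with fixed points is governed by the Golay code and is never a square. For a fixed point free involution we recover freeness by passing to a neighbour of $\CC$. To exclude $D_8$ we study sums of fixed codes, as in \cite{BDN}, but we replace the computer search by an argument with symmetric bilinear forms on a code of length $18$. Such forms are used in \cite[Section 2.3]{BK} on codes of length $36$.

A permutation group is \emph{semiregular} if its nontrivial elements have no fixed points. Our main result is the following.

\begin{theorem}\label{main}
Let $\CC$ be a self-dual code of length $72$ with $d(\CC)\geq14$.
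\begin{itemize}
\item[(a)] $\Aut(\CC)$ has no subgroup isomorphic to $D_8$, $Q_8$ or $C_8$.
\item[(b)] A Sylow $2$-subgroup of $\Aut(\CC)$ has the form $H$ or $H\times\langle z\rangle$, where $H$ is semiregular of order at most $4$ and $z$ is an involution with exactly $24$ fixed points.
\item[(c)] $\Aut(\CC)$ is not transitive on the coordinates.
\end{itemize}
\end{theorem}

The hypothesis on $d(\CC)$ is best possible in all three parts. Indeed $\mathrm{PSL}_2(71)$ acts transitively on the coordinates of $QR_{72}$ and has Sylow $2$-subgroup $D_8$. Part (a) needs no computer. Parts (b) and (c) also use computations from \cite{Nebe} and \cite{Borello}, which are stated in Section \ref{sylow}.

Our second result enlarges the group in the extremal case. Let $\one$ be the all-ones vector. If $\CC$ is doubly-even and self-dual, then weights modulo $8$ are well defined on $\CC/\langle\one\rangle$.

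\begin{theorem}\label{linear}
Let $\CC$ be a self-dual $[72,36,16]$ code. Every linear bijection of $\CC/\langle\one\rangle$ that preserves weights modulo $8$, or merely the trilinear form $\sum_i a_ib_ic_i$, is induced by a unique element of $\Aut(\CC)$.
\end{theorem}

So there are at most two such maps by \cite{BK}, and only the identity if Tomar's announcement is correct.

One would like to know that $\Aut(\CC)$ is trivial also for $d(\CC)=14$. We do not prove this. In particular the groups $\mathcal S_3$ and $\mathcal A_4$ (see Remark \ref{open}) and the involution $z$ of Theorem \ref{main}(b) remain open for this distance.

\section{The involutions.}

\subsection{Preliminaries}

We identify binary vectors with their supports. If a group $H$, or an element $g$, acts on a code $\CC$, then $\CC(H)$, respectively $\CC(g)$, is the fixed subcode. We write $\CC\cdot(1+g)=\{c+c^g\mid c\in\CC\}$. The following known facts will be used; for (F1)--(F3) see \cite{Pless} and \cite{RS}.

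\begin{itemize}
\item[(F1)] The Golay code $\GG$ is the only self-dual code of length at most $30$ with minimum distance at least $8$. Its covering radius is $4$, and that of the punctured code is $3$. Its involutions have $0$ or $8$ fixed points.
\item[(F2)] The only self-dual code of length $12$ with minimum distance at least $4$ is $d_{12}^+$. It is singly-even and has covering radius $3$. Its group $2^5:\mathcal S_6$ permutes six pairs of coordinates and flips an even number of them, so it consists of even permutations.
\item[(F3)] The self-dual codes of length $18$ with minimum distance at least $4$ are $H_{18}=(d_6^3)^+$ and $I_{18}=(d_{10}e_7f_1)^+$. In $I_{18}$ exactly one coordinate lies in no word of weight $4$.
\item[(F4)] An even code of length $36$ which contains its dual and has minimum distance at least $8$ is self-dual. This is checked by computer in the proof of \cite[Theorem 3.1]{Nebe}. It is also the case $n=36$ of the bound on the dual distance of semi self-dual codes proved by invariant theory in \cite{BN}.
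\item[(F5)] Let $P$ be a nontrivial cyclic $2$-group or $Q_8$, with involution $z$. An $\F_2P$-module is free if and only if it is free over $\F_2\langle z\rangle$ (see \cite[Section 2]{Nebe}).
\end{itemize}

Let $\CC$ be any self-dual code and $g\in\Aut(\CC)$ an involution with $c$ cycles of length $2$ and set of fixed points $F$. We write vectors as $(v,v'|w)$, where $g$ interchanges $v,v'\in\F_2^c$ and $w\in\F_2^F$. Put
$$B:=\{v+v'\mid (v,v'|w)\in\CC\},\qquad A:=\{w\mid (e,e|w)\in\CC\text{ for some }e\}.$$
The next lemma is essentially due to Bouyuklieva \cite{Bou1,Bou2}.

\begin{lemma}\label{inv}
\begin{itemize}
\item[(i)] $B\subseteq B^\perp=\{e\mid (e,e|0)\in\CC\}$.
\item[(ii)] $A$ is self-dual and $(0,0|\one)\in\CC$.
\item[(iii)] Setting $\varphi(w):=e+B^\perp$ for $(e,e|w)\in\CC$ defines a linear map $\varphi:A\to\F_2^c/B^\perp$ with kernel $\{w\mid (0,0|w)\in\CC\}$. It commutes with the centralizer of $g$ in $\Aut(\CC)$.
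\end{itemize}
\end{lemma}

\begin{proof}
We have $(e,e|0)\cdot(v,v'|w)=e\cdot(v+v')$ and $\CC\cdot(1+g)=\{(b,b|0)\mid b\in B\}$. This gives (i), and (iii) follows. The inner product of two fixed words equals that of their parts on $F$, so $A$ is self-orthogonal. Its dimension is
$$\dim\CC(g)-\dim B^\perp=(c+|F|/2-\dim B)-(c-\dim B)=|F|/2.$$
Finally $x\cdot(0,0|\one)=x\cdot x^g=0$ for all $x\in\CC$.
\end{proof}

\begin{remark}\label{golay}
For a fixed point free involution $g$ of $\GG$, the code $B^\perp$ has minimum distance at least $4$ and contains a self-dual code. By (F2), $B=B^\perp=d_{12}^+$. In particular $\GG$ is a free $\F_2\langle g\rangle$-module.
\end{remark}

\subsection{Involutions with fixed points}

In this subsection $\CC$ is a self-dual $[72,36,\geq14]$ code and $z\in\Aut(\CC)$ is an involution with fixed points. The symbols $c,F,A,B,\varphi$ refer to $z$.

\begin{lemma}\label{f24}
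We have $c=|F|=24$, $B=\GG$ and $d(A)\geq6$. The map $\varphi$ identifies $A/\langle\one\rangle$ with a hyperplane of $\F_2^{24}/\GG$.
\end{lemma}

\begin{proof}
Lemma \ref{inv} gives $d(B^\perp)\geq7$ and $|F|\geq14$, so $c\leq29$. Let $B'\supseteq B$ be a maximal self-orthogonal code.

Suppose that $c$ is odd. Adding a parity coordinate to $B'^\perp=B'+\langle\one\rangle\subseteq B^\perp$ gives a self-dual code of length $c+1$ and minimum distance at least $8$. By (F1), $c=23$ and $B^\perp$ has covering radius at most $3$. Now $A$ has length $26$, so it has a nonzero word $w$ of weight at most $6$. Then $\CC$ contains a word $(e,e|w)$ of weight at most $12$, a contradiction.

So $c$ is even and $B'$ is self-dual. By (F1), $c=24$ and $B^\perp=B'=\GG=B$. Every $w\in A$ occurs in a word $(e,e|w)$ with $\wt(e)\leq4$, so $d(A)\geq6$. One of $w$ and $w+\one$ has weight at most $12$, so $\ker\varphi=\langle\one\rangle$.
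\end{proof}

\begin{proposition}\label{square}
Let $k\in\Aut(\CC)\setminus\langle z\rangle$ commute with $z$, and let $k^2\in\langle z\rangle$. Then $k$ fixes no point of $F$ and no $2$-cycle of $z$, and $k^2=1$.
\end{proposition}

\begin{proof}
Let $k_1\in\Aut(\GG)$ and $k_2\in\Aut(A)$ be the permutations induced by $k$ on the $2$-cycles of $z$ and on $F$. They have order at most $2$. Let $f_1,f_2$ be their numbers of fixed points. If $k_2\neq1$, let $B_2$ be the code $B$ of Lemma \ref{inv} for the pair $(A,k_2)$. Since $d(A)\geq6$, that lemma gives $d(B_2^\perp)\geq3$, and $f_2=0$ or $f_2\geq6$.

Suppose that $f_1>0$, so that $f_1\in\{8,24\}$. Then $k^2$ fixes a point moved by $z$, so $k$ and $kz$ are involutions. Their numbers of fixed points add up to $2f_1+2f_2$. Hence $f_1+f_2\in\{12,24\}$ by Lemma \ref{f24}.
\begin{itemize}
\item If $f_1=8$, then $f_2=16$ and $B_2^\perp$ is a $[4,\geq2,\geq3]$ code.
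\item If $f_1=24$, then $f_2=0$ and $k_2$ is trivial on $A/\langle\one\rangle$. So $\dim B_2\leq1$ and $B_2^\perp$ is a $[12,\geq11,\geq3]$ code.
\end{itemize}
Neither code exists, so $f_1=0$.

By Remark \ref{golay}, $1+k_1$ has rank $6$ on $\GG$, and hence on the dual module $\F_2^{24}/\GG$. So $1+k_2$ has rank at least $5$ on $A/\langle\one\rangle$. The self-orthogonal code $B_2$ therefore has length at least $10$. Thus $f_2\leq4$, which forces $f_2=0$.

Suppose finally that $k^2=z$. Then $k$ has twelve $4$-cycles and twelve $2$-cycles. Let $x=(v,v'|w)\in\CC$ and $b=v+v'\in\GG$. A $2$-cycle of $k$ contributes $0$ to $x\cdot x^k$. A $4$-cycle, numbered $(1,2,3,4)$, contributes $(x_1+x_3)(x_2+x_4)$. Since $x\cdot x^k=0$, the number $m$ of cycles of $k_1$ contained in $b$ is even. So the number $\wt(b)-2m$ of cycles of $k_1$ meeting $b$ in one point is a multiple of $4$, for every $b\in\GG$. By Remark \ref{golay} this says that $d_{12}^+$ is doubly-even, a contradiction.
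\end{proof}

\begin{corollary}\label{central}
Let $P\leq\Aut(\CC)$ be a $2$-group containing $z$. Then $z$ is central in $P$ and is not a square. All other involutions of $P$ are fixed point free, and $P/\langle z\rangle$ acts semiregularly on the coordinates of $B=\GG$.
\end{corollary}

\begin{proof}
If $C_P(z)\neq P$, some $x\in P\setminus C_P(z)$ normalizes $C_P(z)$. Then $z^x\neq z$ commutes with $z$ and has fixed points, against Proposition \ref{square}. So $z$ is central, and the rest follows from the same proposition.
\end{proof}

\subsection{Fixed point free involutions}

From now on $\EE$ denotes a doubly-even $[72,35,\geq16]$ code containing $\one$.

\begin{remark}\label{sub}
If a $2$-group $P$ acts on a self-dual $[72,36,\geq14]$ code $\CC$, then it leaves such a code $\EE$ invariant. If $\CC$ is singly-even, take its doubly-even subcode. Otherwise take the preimage of a $P$-invariant hyperplane of $\CC/\langle\one\rangle$.
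\end{remark}

The three codes strictly between $\EE$ and $\EE^\perp$ are self-dual; we call them the \emph{overcodes}. Since $8$ divides $72$, two of them are doubly-even and one, say $\mathcal N$, is singly-even. So $\Aut(\EE)\leq\Aut(\mathcal N)$.

\begin{lemma}\label{fpf}
Let $g\in\Aut(\EE)$ be a fixed point free involution.
\begin{itemize}
\item[(i)] $D_g:=\{e\mid(e,e)\in\EE\}$ is a self-dual code of length $36$ and minimum distance at least $8$.
\item[(ii)] Each overcode is $g$-invariant. Exactly two overcodes $\mathcal X$ satisfy $\mathcal X(g)=\EE(g)$, and these are free over $\F_2\langle g\rangle$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $B$ belong to $(\mathcal N,g)$. Since $\EE$ is the doubly-even subcode of $\mathcal N$, we have $D_g=(B+\langle\one\rangle)^\perp$. The code $B+\langle\one\rangle$ is self-orthogonal, so (i) follows from (F4).

As in Lemma \ref{inv}(i), $\{v+v'\mid(v,v')\in\EE^\perp\}=D_g^\perp=D_g$. So $\EE^\perp\cdot(1+g)=\EE(g)$. Hence $g$ is trivial on $\EE^\perp/\EE$ and $\dim\EE^\perp(g)=37-18=19$. The image of $\EE^\perp(g)$ in $\EE^\perp/\EE$ is therefore a line, and it belongs to exactly one overcode. The other two have the fixed code $\EE(g)$, of dimension $18$, so they are free.
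\end{proof}

\section{The dihedral group of order 8.}

\subsection{The code $H_{18}$.}\label{H18}

The coordinates of $H_{18}$ form three \emph{blocks}, each made of three \emph{pairs}. Let $W_i$ be the two-dimensional space of unions of $0$ or $2$ pairs of block $i$. A \emph{transversal} of a block contains one point from each of its pairs. The eight transversals of block $i$ form two cosets $T_i$ and $\overline T_i$ of $W_i$, which are interchanged by complementation in the block. The code $H_{18}$ is spanned by $W_1,W_2,W_3,\one$ and the words in
$$T_1+\overline T_2,\qquad T_2+\overline T_3,\qquad T_3+\overline T_1 .$$
Its words of weight $4$ are the nonzero words of the $W_i$. The words avoiding block $3$ are those of $W_1+W_2$ and of $T_1+\overline T_2$.

\begin{lemma}\label{types}
Let $R$ be a self-dual $[18,9,\geq4]$ code with a fixed point free involution $\sigma$. Then $R\cong H_{18}$, and we may assume that $\sigma$ interchanges the blocks $1$ and $2$. Put
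$$\hat w:=w+w^\sigma\ \ (w\in W_1),\qquad r_\tau:=\tau+\tau^\sigma,\quad q_\tau:=\one+r_\tau\ \ (\tau\in T_1),$$
and let $L$ be the three-dimensional space consisting of all $\hat w$ and all $q_\tau$. Then $r_\tau\in R$, and one of the following holds.
\begin{itemize}
\item[(I)] $\sigma$ is trivial on $W_3$, $R\cdot(1+\sigma)=L$ and $R(\sigma)=L\oplus W_3\oplus\langle\one\rangle$.
\item[(II)] $\sigma$ fixes exactly one nonzero $t_0\in W_3$, $R\cdot(1+\sigma)=L\oplus\langle t_0\rangle$ and $\dim R(\sigma)=5$.
\end{itemize}
\end{lemma}

\begin{proof}
By (F3), $R\cong H_{18}$. The involution permutes the blocks and the pairs, and we may assume that it fixes block $3$. On a fixed block it either flips all three pairs, or flips one pair and interchanges the other two. In both cases it interchanges the two classes of transversals. Since $\overline T_1+T_2$ is not contained in $R$, it cannot fix all blocks. So it interchanges the blocks $1$ and $2$ and maps $T_1$ to $\overline T_2$. Hence $r_\tau\in R$.

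Now $R$ is spanned by the $W_i$, $\one$, $r_\tau$ and $\overline\tau+\tau_3$, where $\overline\tau$ is the complement of $\tau$ in block $1$ and $\tau_3\in T_3$. The image of the last word under $1+\sigma$ is $q_\tau$ modulo $W_3\cdot(1+\sigma)$. So $R\cdot(1+\sigma)=L+W_3\cdot(1+\sigma)$. The two possible actions on block $3$ give (I) and (II), since $\dim R(\sigma)=9-\dim R\cdot(1+\sigma)$.
\end{proof}

\subsection{The two Klein four subgroups.}

Assume that $\EE$ is invariant under a semiregular group $P\cong D_8$, generated by involutions $g_1,g_2$. Put
$$k:=g_1g_2,\qquad z:=k^2,\qquad V_i:=\langle g_i,z\rangle .$$
Each of $\langle k\rangle,V_1,V_2$ has $18$ orbits. We regard the vectors that it fixes as vectors of length $18$, and count their weights accordingly. In each case $P$ acts on the $18$ orbits as a fixed point free involution, which we call $\sigma$. Put
$$Y:=\EE(z),\quad S_i:=Y\cdot(1+g_i),\quad K:=\EE(P),\quad K_0:=Y\cdot(1+g_1)(1+g_2).$$
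Lemma \ref{inv}(i), applied to $D_z$, gives $S_i\subseteq S_i^\perp=\EE(V_i)$ in length $18$. In particular $d(S_i^\perp)\geq4$.

\begin{lemma}\label{KK}
The code $R:=\EE(k)$ is a self-dual $[18,9,\geq4]$ code with $R(\sigma)=K$. Moreover $R\cdot(1+\sigma)=S_i\cdot(1+\sigma)=K_0$, and
$$\dim S_i=\dim K_0+\dim(S_i\cap K),\qquad K=(S_1\cap K)+(S_2\cap K).$$
\end{lemma}

\begin{proof}
As $P$ is generated by involutions, Lemma \ref{fpf} provides a $P$-invariant overcode $\mathcal X$ with $\mathcal X(z)=Y$. It is free over $\F_2\langle k\rangle$ by (F5), so $Y\cdot(1+k)=Y(k)=R$. Thus $R$ is self-dual by Lemma \ref{inv}(i) for $D_z$.

Each of $R\cdot(1+\sigma)$, $S_i\cdot(1+\sigma)$ and $K_0$ is the image of $Y$ under the sum of the four elements of $P/\langle z\rangle$. The dimension formula follows, since $S_i\cap K$ is the kernel of $1+\sigma$ on $S_i$.

Finally let $x\in K$ and write $x=y+y^k$ with $y\in Y$. Then
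$$x=x^{g_2}=(y+y^{g_1})+(y+y^{g_2}).$$
Both summands are fixed by $g_1$ and $g_2$, because $x$ is.
\end{proof}

Now fix $i$ and write $V=V_i=\{1,g,g',z\}$ and $S=S_i$. Let $u\in V$ be an involution. A word $c\in\EE(u)$ meets each $V$-orbit in $0$, $2$ or $4$ points. For any word with this property, let $r(c)$ be the set of orbits met in $2$ points and $v(c)$ the set of orbits contained in $c$.

The group $V/\langle u\rangle$ acts on the self-dual code $D_u$ with fixed code $S^\perp$. By Lemma \ref{inv}(i), the words of $D_u$ have the form $(v,v+r)$, where $r=r(c)$ runs through $S$ and determines $v$ modulo $S^\perp$. So
$$\beta_u(r,r'):=v\cdot r'$$
is a bilinear form on $S$. It is symmetric because $0=(v,v+r)\cdot(v',v'+r')=v\cdot r'+r\cdot v'$.

If $r$ and $r'$ are disjoint, then $\beta_u(r,r')=v(c)\cdot r'$ for any $c\in\EE(u)$ with $r(c)=r$. If $c\in\EE(g)$ and $c'\in\EE(g')$ have $r(c)=r(c')=r$, then $c+c'\in\EE(z)$ and $r(c+c')=r$. Also the elements of $P\setminus V$ interchange $\EE(g)$ and $\EE(g')$. With $\beta:=\beta_g$ we obtain, for disjoint $r,r'\in S$,
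\begin{equation}\label{rel}
\beta_{g'}(r,r')=\beta(r^\sigma,r'^\sigma),\qquad
\beta_z(r,r')=\beta(r,r')+\beta(r^\sigma,r'^\sigma).
\end{equation}

For a set $U$ of $V$-orbits let $S[U]$ be the space of words of $S$ disjoint from $U$. For $r\in S$ let $\chi_u(r)$ be the restriction of $\beta_u(r,\cdot)$ to $S[r]$.

\begin{lemma}\label{short}
Let $u\in V$ be an involution and $r,r'\in S$.
\begin{itemize}
\item[(A)] If $\wt(r)\in\{4,6\}$, then $\chi_u(r)\neq0$.
\item[(B)] If $\wt(r)=4$, then $\chi_u(r)$ is not the evaluation at a coordinate outside $r$.
\item[(C)] If $\wt(r)=\wt(r')=4$ and $|r\cap r'|=2$, then $\beta_g(r,\cdot)+\beta_{g'}(r',\cdot)$ is nonzero on $S[r\cup r']$.
\item[(D)] If $\wt(r)=6$ and $r^\sigma=r$, then $\beta(r,x)=1$ for some $x\in K_0$ disjoint from $r$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $c\in\EE$ meet all $V$-orbits evenly and put $U=r(c)$. Let $e$ be a set of orbits, disjoint from $U$, with $e\cdot x=v(c)\cdot x$ for all $x\in S[U]$. The projection of $S^\perp$ onto the complement of $U$ is the dual of $S[U]$. Adding a suitable word of $S^\perp=\EE(V)$ to $c$, we thus get a word of $\EE$ of weight $2|U|+4|e|$ in $\F_2^{72}$.

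If (A) or (B) fails, this weight is $8$ or $12$ for $c\in\EE(u)$ with $r(c)=r$. If (C) fails, it is $12$ for the sum of $c\in\EE(g)$ and $c'\in\EE(g')$ with $r(c)=r$ and $r(c')=r'$, since $r(c+c')=r\cup r'$. This contradicts $d(\EE)\geq16$.

For $r^\sigma=r$ we have $\chi_z(r)(x)=\beta(r,x+x^\sigma)$ by \eqref{rel}. So (D) follows from (A).
\end{proof}

If $\one\in S$ we put $j(r):=\beta(r,\one+r)$. As $\beta$ is symmetric, $r\mapsto\beta(r,r)$ is additive. So $j$ is a linear form on $S$, and $j(\one)=0$.

\subsection{The exclusion of $D_8$.}

We keep this notation and rule out both cases of Lemma \ref{types} for $R=\EE(k)$.

\begin{proposition}\label{caseI}
The pair $(R,\sigma)$ is not of type \textnormal{(I)}.
\end{proposition}

\begin{proof}
Otherwise $K_0=L$ and $K=L\oplus W_3\oplus\langle\one\rangle$. The words of $K$, and also block $3$, are unions of $P$-orbits. So we may read them as sets of $V_i$-orbits without changing their weights.

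\emph{Step 1: for one value of $i$ we have $S\cap K=L\oplus\langle\one\rangle$, and hence $\dim S=7$.}
Suppose that some $S=S_i$ contains $\one+t$ with $0\neq t\in W_3$. For $0\neq w\in W_1$ the word $\one+t+\hat w\in S$ has weight $6$. The only nonzero word of $L$ disjoint from it is $\hat w$. By (D),
$$\beta(\one+t,\hat w)+\beta(\hat w,\hat w)=1$$
for all three nonzero $w$. This is impossible, as the left side is additive in $w$.

By Lemma \ref{KK}, some $S_i\cap K$ is not contained in $L\oplus W_3$. By what we have just seen, it contains $\one$, and then no nonzero word of $W_3$. We fix this $S=S_i$.

\emph{Step 2: every $r\in S$ of weight $6$ satisfies $(j(r),j(r^\sigma))\neq(0,0)$.}
The only words of $S^\perp$ contained in $r$ are $0$ and $r$, so $\dim S[r]=7-5=2$. By (A) and \eqref{rel}, $\chi_g(r)$ and $\chi_{g'}(r)$ are nonzero and distinct. So they do not both vanish on $\one+r$, where their values are $j(r)$ and $j(r^\sigma)$.

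\emph{Step 3: the contradiction.}
Step 2 gives $j(q_\tau)=j(r_\tau)=1$ for all $\tau\in T_1$. Since $\chi_z(r_\tau)\neq0$, the involution $\sigma$ is nontrivial on the plane $S[r_\tau]$. Hence this plane contains a word $p_\tau$ with $p_\tau+p_\tau^\sigma=q_\tau$. It consists of one $V$-orbit from each of the six $P$-orbits in $q_\tau$. Replacing it by $p_\tau^\sigma$ if necessary, we have
$$j(p_\tau)=0,\qquad j(p_\tau^\sigma)=1.$$

Choose three elements of $T_1$, and call the corresponding words $q_1,q_2,q_3$ and $p_1,p_2,p_3$. The $q_l$ form a basis of $L$, so $S=(S\cap K)\oplus\langle p_1,p_2,p_3\rangle$. Two of the $p_l$, say $p_1$ and $p_2$, differ on an even number of the three $P$-orbits of block $3$.

This number is not $0$. Indeed the words of $S\cap K$ are constant on block $3$. If $p_1$ and $p_2$ agreed there, the six coordinates of the block would give at most four distinct linear forms on $S$, and $S^\perp$ would have a word of weight $2$.

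So $p_1$ and $p_2$ share exactly one $V$-orbit in block $3$. Outside this block $q_1$ and $q_2$ share exactly one $P$-orbit. There $p_1$ and $p_2$ agree, because $p_1\cdot p_2=0$. Hence $p_1+p_2$ consists of four $V$-orbits in block $3$ and one $V$-orbit from each of the four $P$-orbits of $q_1+q_2$. The word $q_1+q_3$ consists of two of these four $P$-orbits and two $P$-orbits disjoint from $p_1+p_2$. Therefore
$$r:=\one+p_1+p_2+q_1+q_3$$
has weight $18-12=6$. But $j(r)=j(r^\sigma)=0$, against Step 2.
\end{proof}

\begin{proposition}\label{caseII}
The pair $(R,\sigma)$ is not of type \textnormal{(II)}.
\end{proposition}

\begin{proof}
Otherwise $\dim K=5$ and $\dim K_0=4$. By Lemma \ref{KK}, some $S=S_i$ contains $K$ and has dimension $9$. So $S$ is itself a self-dual $[18,9,\geq4]$ code, with $S(\sigma)=K$, and $(S,\sigma)$ is of type (II). In the rest of this proof the notation of Section \ref{H18} refers to $S$. Thus $K_0=L\oplus\langle t_0\rangle$ and $W_3=\{0,t_0,t_1,t_2\}$ with $t_2=t_1^\sigma$.

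Let $S_0$ be the space of words of $S$ avoiding block $3$. It is spanned by $W_1$, $W_2$ and any $r_\tau$. For $0\neq t\in W_3$ we have $S[t]=S_0\oplus\langle\one+t\rangle$. For $t\in W_3$ define linear forms on $W_1$ by
$$\alpha_t(w):=\beta(t,w),\qquad\alpha'_t(w):=\beta(t,w^\sigma),\qquad\mu_t:=\alpha_t+\alpha'_t .$$

\emph{Step 1: $\mu_{t_0},\mu_{t_1},\mu_{t_2}$ are the three nonzero linear forms on $W_1$.}
As $\mu_t$ is linear in $t$, it suffices to show that $\mu_t\neq0$ for $t\neq0$. If $\mu_t=0$, then
$$\beta_g(t,x)+\beta_{g'}(t^\sigma,x)=\beta(t,x+x^\sigma)=0\qquad\text{for all }x\in S_0 .$$
For $t=t_1,t_2$ this contradicts (C). For $t=t_0$ it contradicts (A), because $\chi_z(t_0)$ also vanishes on the $\sigma$-fixed word $\one+t_0$.

\emph{Step 2: $j(t_0)=1$.}
Suppose that $j(t_0)=0$, and let $w$ span the kernel of $\mu_{t_0}$. The word $h:=\one+t_0+\hat w$ has weight $6$. The words of $K_0$ disjoint from it are those of $\langle t_0,\hat w\rangle$. We have
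$$\beta(h,t_0)=j(t_0)+\mu_{t_0}(w)=0,\qquad\beta(h,\hat w)=j(\hat w)+\mu_{t_0}(w)=j(\hat w).$$
So $j(\hat w)=1$ by (D), and $x\mapsto(\mu_{t_0}(x),j(\hat x))$ is a bijection $W_1\to\F_2^2$. Since $r_{\tau+x}=r_\tau+\hat x$, some $\tau\in T_1$ has $\beta(r_\tau,t_0)=j(r_\tau)=0$. The words of $K_0$ disjoint from $r_\tau$ are those of $\langle t_0,\one+r_\tau\rangle$, so this contradicts (D).

\emph{Step 3: the contradiction.}
Let $0\neq t\in W_3$. Let $\chi$ be a linear form on $S[t]$ with $\chi(\one+t)=1$ which vanishes on exactly one of $W_1,W_2$, say on $W_2$. On $W_1$ it is the evaluation at either point of some pair of block $1$. One of these two points also gives the correct value on $r_\tau$. So $\chi$ is the evaluation at a coordinate outside $t$, and by (B) it is not of the form $\chi_u(t)$.

Apply this first to $\chi_g(t_0)$, whose value on $\one+t_0$ is $j(t_0)=1$. As $\alpha_{t_0}+\alpha'_{t_0}\neq0$, both $\alpha_{t_0}$ and $\alpha'_{t_0}$ are nonzero. By Step 1, exactly one of them equals $\mu_{t_1}$.

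Now consider $\chi:=\chi_z(t_1)$. By \eqref{rel}, $\chi(\one+t_1)=j(t_1)+j(t_2)=1$, and for $w\in W_1$
$$\chi(w)=(\mu_{t_1}+\alpha'_{t_0})(w),\qquad\chi(w^\sigma)=(\mu_{t_1}+\alpha_{t_0})(w).$$
So $\chi$ vanishes on exactly one of $W_1,W_2$, which is impossible.
\end{proof}

Together with Lemmas \ref{types} and \ref{KK}, the two propositions yield the following theorem.

\begin{theorem}\label{D8}
No doubly-even $[72,35,\geq16]$ code containing $\one$ is invariant under a semiregular dihedral group of order $8$.
\end{theorem}

\section{The Sylow 2-subgroups.}\label{sylow}

\subsection{The other groups of order 8.}

For $C_8$ and $Q_8$ we adapt the freeness argument of \cite{Nebe}.

\begin{proposition}\label{Q8}
The code $\EE$ is not invariant under a semiregular group $P$ isomorphic to $C_8$ or $Q_8$.
\end{proposition}

\begin{proof}
Suppose that it is, and let $z$ be the involution of $P$. The group $P$ permutes the two overcodes $\mathcal X$ with $\mathcal X(z)=\EE(z)$. So some element $y$ of order $4$ fixes both. By (F5) such an $\mathcal X$ is a free, hence injective, $\F_2\langle y\rangle$-module. Thus $\EE^\perp=\mathcal X\oplus\langle v\rangle$ with $v^y=v$.

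The overcode $\EE+\langle v\rangle$ is then the one with the larger fixed code. It is doubly-even, as $4$ divides $\wt(v)$. So the singly-even overcode $\mathcal N$ is free over $\F_2\langle z\rangle$. Being $P$-invariant, it is free over $\F_2P$ by (F5). But $8$ does not divide $36$.
\end{proof}

For the two remaining groups we quote computations with the $41$ self-dual $[36,18,8]$ codes. They were made for the extremal code, but their input consists of fixed codes only. In (M2) and (M3), $P=\langle a,b,c\rangle\leq\mathcal S_{72}$ is semiregular and elementary abelian of order $8$. For an involution $u\in P$, a \emph{$u$-code} is a $P$-invariant code, fixed pointwise by $u$, which becomes a self-dual $[36,18,8]$ code when the cycles of $u$ are contracted.

\begin{itemize}
\item[(M1)] No self-dual $[36,18,8]$ code has an automorphism with nine $4$-cycles \cite[Section 3]{Nebe}.
\item[(M2)] Let $\mathcal Y_a$ be an $a$-code and $\mathcal Y_b$ a $b$-code, with $\mathcal Y_a(b)=\mathcal Y_b(a)$ and $d(\mathcal Y_a+\mathcal Y_b)\geq16$. Then $\dim\mathcal Y_a(b)=10$ and $\dim\mathcal Y_a(P)=5$ \cite[Section 4]{Borello}.
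\item[(M3)] No $a$-code $\mathcal Y_a$ has $\dim\mathcal Y_a(b)=\dim\mathcal Y_a(c)=10$ and $\dim\mathcal Y_a(P)=5$ \cite[Section 3]{Borello}.
\end{itemize}

\begin{theorem}\label{semi}
No doubly-even $[72,35,\geq16]$ code containing $\one$ is invariant under a semiregular group $P$ of order $8$.
\end{theorem}

\begin{proof}
By Theorem \ref{D8} and Proposition \ref{Q8}, only $C_2\times C_4$ and $C_2^3$ remain. Each code $D_g$ of Lemma \ref{fpf} has minimum distance exactly $8$, by the bound in \cite{Rains}.

If $P=\langle g\rangle\times\langle k\rangle$ with $k$ of order $4$, then $k$ acts on $D_g$ with nine $4$-cycles, against (M1). If $P=\langle a,b,c\rangle$ is elementary abelian, then $\EE(u)$ is a $u$-code for every involution $u$. Applying (M2) to the pairs $\EE(a),\EE(b)$ and $\EE(a),\EE(c)$ gives a contradiction to (M3).
\end{proof}

\subsection{The proof of Theorem \ref{main}.}

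(a) In $D_8$, $Q_8$ and $C_8$ the unique central involution is a square. By Corollary \ref{central}, such a subgroup of $\Aut(\CC)$ has no involution with fixed points, so it is semiregular. This is excluded by Remark \ref{sub}, Theorem \ref{D8} and Proposition \ref{Q8}.

(b) By Remark \ref{sub} and Theorem \ref{semi}, a semiregular $2$-subgroup of $\Aut(\CC)$ has order at most $4$. Let $P$ be a Sylow $2$-subgroup which is not semiregular. It contains an involution $z$ with fixed points, and there are $24$ of them by Lemma \ref{f24}.

By Corollary \ref{central}, $\overline P:=P/\langle z\rangle$ acts semiregularly on $\GG$, so $|\overline P|\leq8$. It is not $C_8$ or $Q_8$, since otherwise $\GG$ would be a free module of dimension $12$, by Remark \ref{golay} and (F5). It is not $C_2\times C_4$, since otherwise $d_{12}^+$ would have an automorphism with three $4$-cycles, against (F2). So $\overline P$ is cyclic, elementary abelian or dihedral.

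As $z$ is not a square, $\langle z\rangle$ has a complement $H$ in each case. This is clear if $\overline P=1$. Otherwise:
\begin{itemize}
\item if $\overline P$ is cyclic, a lift of a generator generates a complement;
\item if $\overline P$ is elementary abelian, then so is $P$;
\item if $\overline P\cong D_8$, two generating involutions lift to involutions $s,t$ with $(st)^4=1$, and we take $H=\langle s,t\rangle$.
\end{itemize}
Thus $P=H\times\langle z\rangle$. By Corollary \ref{central}, $H$ is semiregular, so $|H|\leq4$.

(c) In a transitive group of degree $72$, all orbits of a Sylow $2$-subgroup have length divisible by $8$. By (b) there is an orbit of length at most $4$. \qed

\begin{remark}\label{open}
The searches of \cite{BDN} for $\mathcal A_4$ and $\mathcal S_3$ do not carry over to minimum distance $14$. The one for $\mathcal A_4$ ends with an enumeration of doubly-even overcodes only.

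The one for $\mathcal S_3$ reports that no Hermitian self-dual $[24,12,8]$ code over $\F_4$ is invariant under
$$(\epsilon_1,\epsilon_2,\ldots,\epsilon_{23},\epsilon_{24})\mapsto(\overline{\epsilon_2},\overline{\epsilon_1},\ldots,\overline{\epsilon_{24}},\overline{\epsilon_{23}}).$$
This cannot hold as stated. If the coordinates are ordered so that $(1,2)\cdots(23,24)\in\Aut(\GG)$, then $\F_4\otimes\GG$ is such a code. The exclusion of $\mathcal S_3$ for minimum distance $16$ remains valid by \cite{BK}. We use no computation from \cite{BDN}.
\end{remark}

\section{The linear symmetries of an extremal code.}

Let $\CC$ be a self-dual $[72,36,16]$ code and put $\theta(a,b,c):=\sum_ia_ib_ic_i\in\F_2$. Since $\theta(\one,b,c)=0$, this is a trilinear form on $\overline\CC:=\CC/\langle\one\rangle$. It is determined by the weights modulo $8$, because
\begin{multline*}
4|a\cap b\cap c|=\wt(a+b+c)-\wt(a+b)-\wt(a+c)-\wt(b+c)\\
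+\wt(a)+\wt(b)+\wt(c).
\end{multline*}
The dual space of $\overline\CC$ is the space $\mathcal U:=\langle\one\rangle^\perp/\CC$ of even cosets. For $c\in\CC$ put
$$\mathcal U_c:=\{\theta(c,b,\cdot)\mid b\in\CC\}=\{(c\cap b)+\CC\mid b\in\CC\}\leq\mathcal U .$$

\begin{lemma}\label{rank}
We have $\dim\mathcal U_c=14$ if and only if $c$ or $c+\one$ has weight $16$. If $\wt(c)=16$, then $\mathcal U_c$ consists of the cosets of the even subsets of $c$.
\end{lemma}

\begin{proof}
We may assume that $0<\wt(c)\leq36$. Let $\CC_c$ be the space of codewords contained in $c$. The projection of $\CC$ onto $c$ is the dual of $\CC_c$ on these coordinates, and it meets $\CC$ in $\CC_c$. So $\dim\mathcal U_c=\wt(c)-2\dim\CC_c$.

If $\wt(c)<32$, then $\CC_c=\langle c\rangle$ and the assertions follow. Otherwise we shorten $\CC_c$ to length $32$, where the Plotkin bound allows at most $64$ words. This gives $\dim\CC_c\leq\wt(c)-26$, so $\dim\mathcal U_c\geq52-\wt(c)\geq16$.
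\end{proof}

\begin{lemma}\label{duads}
A nonzero coset $u\in\mathcal U$ contains a vector of weight $2$ if and only if $u\in\mathcal U_c$ for more than $442$ words $c$ of weight $16$.
\end{lemma}

\begin{proof}
The words of weight $16$ form a $5$-$(72,16,78)$ design \cite{AM}. So two points lie in $11730$ of them and four points in $442$. If $u\in\mathcal U_c$, then $u$ contains complementary subsets $v'$ and $v'+c$ of $c$, with $\wt(v')\leq8$.

Suppose that $u$ contains a vector $v$ of weight at most $6$. Then $v'=v$, so we are counting the words $c$ containing $v$. There are $11730$ if $\wt(v)=2$ and at most $442$ otherwise.

If $u$ contains no such vector, then $c$ is the union of two vectors of weight $8$ in $u$. The vectors of weight $8$ in $u$ are pairwise disjoint, so there are at most $\binom92$ such words $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Let $\gamma\in\mathrm{GL}(\overline\CC)$ preserve $\theta$. The contragredient map $\gamma^*$ of $\mathcal U$ sends $\mathcal U_c$ to $\mathcal U_{\gamma(c)}$. By Lemmas \ref{rank} and \ref{duads} it permutes the cosets of weight $2$, which correspond bijectively to the pairs of coordinates.

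Two distinct pairs meet if and only if the sum of their cosets has weight $2$. So $\gamma^*$ acts on the line graph of the complete graph on the $72$ coordinates. The cliques of size $71$ in this line graph are the sets of all pairs through one point. Hence there is $\rho\in\mathcal S_{72}$ with
$$\gamma^*(v+\CC)=v^\rho+\CC$$
for all $v$ of weight $2$, and so for all even $v$. Taking $v\in\CC$ shows that $\rho\in\Aut(\CC)$, and then $\rho$ induces $\gamma$. It is unique, being determined by its action on pairs.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} E.~F. Assmus, Jr. and H.~F. Mattson, Jr., \emph{New $5$-designs}, J. Combin. Theory \textbf{6} (1969), 122--151.

\bibitem{BK} J.-H. Baek and J.-L. Kim, \emph{The automorphism group of a self-dual $[72,36,16]$ code has order at most $2$}, preprint (2026), arXiv:2612.10610.

\bibitem{Borello} M. Borello, \emph{The automorphism group of a self-dual $[72,36,16]$ code is not an elementary abelian group of order $8$}, Finite Fields Appl. \textbf{25} (2014), 1--7.

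\bibitem{BDN} M. Borello, F. Dalla Volta and G. Nebe, \emph{The automorphism group of a self-dual $[72,36,16]$ code does not contain $\mathcal S_3$, $\mathcal A_4$ or $D_8$}, Adv. Math. Commun. \textbf{7} (2013), 503--510; arXiv:1303.4899.

\bibitem{BN} M. Borello and G. Nebe, \emph{On involutions in extremal self-dual codes and the dual distance of semi self-dual codes}, Finite Fields Appl. \textbf{33} (2015), 80--89; arXiv:1401.6036.

\bibitem{Bou1} S. Bouyuklieva, \emph{A method for constructing self-dual codes with an automorphism of order $2$}, IEEE Trans. Inform. Theory \textbf{46} (2000), 496--504.

\bibitem{Bou2} S. Bouyuklieva, \emph{On the automorphisms of order $2$ with fixed points for the extremal self-dual codes of length $24m$}, Des. Codes Cryptogr. \textbf{25} (2002), 5--13.

\bibitem{DGH} S.~T. Dougherty, T.~A. Gulliver and M. Harada, \emph{Extremal binary self-dual codes}, IEEE Trans. Inform. Theory \textbf{43} (1997), 2036--2047.

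\bibitem{Nebe} G. Nebe, \emph{An extremal $[72,36,16]$ binary code has no automorphism group containing $Z_2\times Z_4$, $Q_8$, or $Z_{10}$}, Finite Fields Appl. \textbf{18} (2012), 563--566; arXiv:1109.1680.

\bibitem{Pless} V. Pless, \emph{A classification of self-orthogonal codes over $GF(2)$}, Discrete Math. \textbf{3} (1972), 209--246.

\bibitem{Rains} E.~M. Rains, \emph{Shadow bounds for self-dual codes}, IEEE Trans. Inform. Theory \textbf{44} (1998), 134--139.

\bibitem{RS} E.~M. Rains and N.~J.~A. Sloane, \emph{Self-dual codes}, in: Handbook of Coding Theory, Elsevier, 1998, 177--294.

\bibitem{Sloane} N.~J.~A. Sloane, \emph{Is there a $(72,36)$ $d=16$ self-dual code?}, IEEE Trans. Inform. Theory \textbf{19} (1973), 251.

\bibitem{YY} V. Yorgov and D. Yorgov, \emph{The automorphism group of a self dual binary $[72,36,16]$ code does not contain $Z_4$}, arXiv:1310.2570.

\end{thebibliography}

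\end{document}
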